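\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\msh}{\mu\mathrm{sh}}
\newcommand{\MHM}{\mathrm{MHM}}
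\newcommand{\HHom}{\mathbb{H}\mathrm{om}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator*{\colim}{colim}

\title{Existence of Hodge wrappings, with applications\\ to loop spaces and plumbings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the wrapping of sheaves on a smooth complex algebraic variety lifts to mixed Hodge modules if and only if the degree zero endomorphism algebra of the microlocal skyscrapers is finite-dimensional. The method has two applications. (1) We prove the conjecture of Kuwagaki and Saito that Hain's mixed Hodge structure on the based loop space is induced by a lift of the cotangent fiber, for every smooth simply connected variety. A lift exists exactly when the fundamental group is finite. (2) The cocores of a tree plumbing of $T^*\bP^1$ lift to Hodge microsheaves exactly in types $A$, $D$, $E$. In these cases the weights give the Adams grading and the Koszul duality of the Ginzburg algebra.
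\end{abstract}

\tableofcontents

\section{Introduction}
Kuwagaki and Saito~\cite{KS} introduced a Hodge-theoretic refinement of wrapped sheaves. We determine when this refinement exists and identify the Hodge structures it produces. Three questions left open by their work are our starting point.

\subsection{Motivation: Hodge wrapping}
Let $X$ be a smooth connected complex algebraic variety, and let $\Lambda\subset T^*X$ be a closed algebraic conic Lagrangian containing the zero section. The \emph{wrapping} $w\colon\Sh(X)\to\Sh_\Lambda(X)$ is the left adjoint of the inclusion of the sheaves with microsupport in $\Lambda$. The category $\Sh_\Lambda(X)$ is generated by microlocal skyscrapers $P_1,\dots,P_r$, one for each component of $\Lambda$~\cite{Nad}. They are the sheaf counterparts of cocores and linking disks~\cite{GPS}. With the perverse normalization of degrees, put
\[
R_\Lambda:=\End(P_1\oplus\dots\oplus P_r).
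\]

Wrapped sheaves usually have infinite rank. One therefore works, as in \cite{KS}, in the ind-completion $\MHM(X)$ of the bounded derived category of mixed Hodge modules. It has a forgetful functor $\fF$ to $\Sh(X)$, and one sets $\MHM_\Lambda(X):=\fF^{-1}\Sh_\Lambda(X)$. A \emph{Hodge wrapping} of $E$ is an object of $\MHM_\Lambda(X)$ corepresenting the restriction of $\Hom(E,-)$.

The existence theorem of \cite[\S1.4, \S5.4]{KS} is conditional. In its geometric form, it assumes that the geodesic flow makes $\fF E$ complex constructible at arbitrarily large times, and that the resulting inductive system lifts to Hodge modules. One would like a criterion depending only on $(X,\Lambda)$.

\subsection{Motivation: Loop spaces}
For the zero section there is one microlocal skyscraper. It corresponds to a cotangent fiber $T^*_xX$, and $R_\Lambda$ is the algebra of chains on the based loop space $\Omega_xX$. For simply connected $X$, Hain~\cite{Hain} put a mixed Hodge structure on $H^*(\Omega_xX)$ by means of the bar construction. Kuwagaki and Saito conjecture that it comes from a Hodge lift of the cotangent fiber \cite[\S1.4, \S6.2]{KS}. They prove this for $\bP^n$, using Arai's description of the Fubini--Study flow~\cite{Arai}. They also expect that their notion of saturation must be changed to treat varieties which are not of Hodge--Tate type.

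\subsection{Motivation: Koszul duality}
Let $X_\Gamma$ be the plumbing of copies of $T^*\bP^1$ along a finite tree $\Gamma$. In types $A$ and $D$, Etg\"u and Lekili~\cite{EL} identified the endomorphisms of the core spheres with the zigzag algebra $A_\Gamma$, and those of the cocores with its Koszul dual, the Ginzburg dga $\cG_\Gamma$. For type $E$ in characteristic zero, see \cite{LU}. The duality uses a second grading on $\cG_\Gamma$, the Adams grading. For $\Gamma=A_n$, this grading is explained in \cite[\S8.2]{KS} by lifting the cocores explicitly to Hodge microsheaves. We ask for which trees such an explanation is possible.

\subsection{Summary}
In \S\ref{sec:modules} we describe $\MHM_\Lambda(X)$ in terms of cohomology objects. We also replace saturation by the complex of mixed Hodge structures $\HHom(E,G)$. In \S\ref{sec:wrapping} we prove the existence criterion.

\begin{theorem}\label{thm:A}
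The following conditions are equivalent.
\begin{enumerate}
\item $H^0R_\Lambda$ is finite-dimensional.
\item The inclusion $\MHM_\Lambda(X)\subset\MHM(X)$ has a left adjoint $w^H$, and the natural map $w\fF\to\fF w^H$ is an isomorphism.
\item Every $P_i$ lifts to $\MHM_\Lambda(X)$.
\item The wrapping of every constructible complex is a filtered colimit of constructible complexes.
\end{enumerate}
If they hold, then $\fF\HHom(w^HE,G)\cong\Hom(w\fF E,\fF G)$ for every bounded complex $E$ of mixed Hodge modules and every $G\in\MHM_\Lambda(X)$.
\end{theorem}

In \S\ref{sec:loops} we settle the conjecture on loop spaces.

\begin{theorem}\label{thm:B}
Let $\Lambda$ be the zero section and $x\in X$.
\begin{enumerate}
\item The sheaf corresponding to $T_x^*X$ lifts to $\MHM(X)$ if and only if $\pi_1(X)$ is finite.
\item Let $X$ be simply connected, and let $L$ be the Hodge wrapping of $\bQ_x$. For every $k$, the standard identification
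\[
H^{-k}\HHom(L,L)\cong H_k(\Omega_xX,\bQ)
\]
is an isomorphism of mixed Hodge structures, where the right side carries the dual of Hain's structure.
\end{enumerate}
\end{theorem}

This includes the extension data, and $X$ need not be compact or of Hodge--Tate type. Corollary~\ref{cor:sat} deduces the formulation in terms of saturated subcategories. In \S\ref{sec:plumbing} we treat plumbings.

\begin{theorem}\label{thm:C}
Let $\Gamma$ be a finite tree. All cocores of $X_\Gamma$ lift to Hodge microsheaves if and only if $\Gamma$ is of type $A$, $D$ or $E$. In these cases the Hodge wrappings of skyscrapers are such lifts. After half-Tate twists, their direct sum $L$ satisfies
\[
\Gr^W\HHom(L,L)\simeq\cG_\Gamma,
\]
with the weight equal to the Adams degree. This dga is Koszul dual to the weight-graded endomorphism dga of the core spheres, which is pure and quasi-isomorphic to $A_\Gamma$.
\end{theorem}

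We use no flow. We construct a Hodge wrapping as an \emph{inverse} limit of bounded complexes, adding one semisimple layer at a time. This is a derived version of the lifting of projective objects in \cite[\S4.5]{BGS}. The limit behaves well because $\MHM(X)$ is left complete; the corresponding property of ind-constructible sheaves is studied in \cite[Appendix E]{AGKRRV}. The layers exist because finiteness of $H^0R_\Lambda$ forces all simple objects to be of Hodge origin. We prove this in the appendix by adapting Simpson's arguments on rigid local systems~\cite{Sim}. The comparison with Hain's structure uses the cosimplicial path space and Beilinson's description of its truncations \cite{Woj,DG}.

\subsection*{Notation}
\begin{itemize}
\item Sheaves have rational coefficients and live on the analytic space. \emph{Constructible} means bounded, with finite-dimensional stalks, and constructible for an algebraic stratification. We make no claims about non-algebraic manifolds.
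\item Derived categories are stable $\infty$-categories, and $\Ext^k=H^k\Hom$. For the six operations on Hodge modules in this setting, see \cite{Sai,Tub}.
\item Degrees, truncations and cohomology objects of sheaves and Hodge modules refer to the perverse t-structure, unless we say \emph{standard}.
\item $\MHM^c(X)$ is the bounded derived category of algebraic mixed Hodge modules. We put $\MHM(X)=\Ind\MHM^c(X)$ and $\sH=\MHM(\mathrm{pt})$. Mixed Hodge structures are graded polarizable, and $\bQ(1)$ has weight $-2$.
\item For a finite-dimensional module $N$, we write $\Top N=N/\rad N$.
\end{itemize}

\section{Hodge modules}\label{sec:modules}

\subsection{Preliminaries on microsupport}
Choose a generic point $(x_i,\xi_i)$ on each component of $\Lambda$. Choose a regular function $f_i$ near $x_i$, vanishing at $x_i$, such that the graph of $df_i$ meets $\Lambda$ transversely at $(x_i,\xi_i)$. The \emph{microstalk} is
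\[
m_i(G)=(\phi_{f_i}G)_{x_i}=(R\Gamma_{\operatorname{Re}f_i\geq0}G)_{x_i}.
\]
We use the following standard facts; see \cite[Chapters VIII, X]{KaS} and \cite{Nad,GPS,CKNS}.
\begin{itemize}
\item[(S1)] $\Sh_\Lambda(X)$ is closed under limits, colimits and perverse truncations. For $\Lambda\subset\Lambda'$, it is cut out of $\Sh_{\Lambda'}(X)$ by the vanishing of the microstalks at the additional components. If $\Lambda$ is the conormal variety of a Whitney stratification, $\Sh_\Lambda(X)$ consists of the complexes which are locally constant along the strata.
\item[(S2)] The $m_i$ are t-exact, jointly conservative, and corepresented by compact objects $P_i$. Hence $R_\Lambda$ has no cohomology in positive degrees, and $\bigoplus_i m_i$ gives a t-exact equivalence $\Sh_\Lambda(X)\simeq\Mod(R_\Lambda)$.
\item[(S3)] The constructible objects of $\Sh_\Lambda(X)$ are the modules of finite total dimension. They are compact, since a compactification of $X$ has a finite triangulation adapted to any given algebraic stratification. Applying this to a larger $\Lambda$ shows that $wE$ is compact for every constructible $E$.
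\end{itemize}
Let $\Perv_\Lambda(X)$ be the category of constructible perverse sheaves in $\Sh_\Lambda(X)$. It is the category of finite-dimensional $H^0R_\Lambda$-modules.

\begin{lemma}\label{lem:finite}
Let $N\in\Sh_\Lambda(X)$ be compact. If each $H^kN$ is a union of finite-dimensional submodules, then each $H^kN$ is finite-dimensional.
\end{lemma}
\begin{proof}
The highest nonzero cohomology $H^aN$ of a perfect module is finitely generated over $H^0R_\Lambda$. It is therefore finite-dimensional, and compact by (S3). So $\tau^{<a}N$ is compact, and we repeat the argument.
\end{proof}

\subsection{Infinite-dimensional Hodge modules}
\begin{definition}
A tower $\cdots\to L_1\to L_0$ is \emph{convergent} if, for every $k$, the fiber of $L_{m+1}\to L_m$ lies in degrees $\leq-k$ for $m\gg0$. A t-structure is \emph{complete} if the following hold.
\begin{enumerate}
\item An object whose cohomology objects all vanish is zero.
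\item For every convergent tower and every $k$, the fiber of $\lim_lL_l\to L_m$ lies in degrees $\leq -k$ for $m\gg0$.
\end{enumerate}
\end{definition}

For a complete t-structure, $G=\lim_m\tau^{\geq-m}G$. A t-exact functor between categories with complete t-structures preserves limits of convergent towers. By (S2), the t-structure of $\Sh_\Lambda(X)$ is complete.

\begin{lemma}\label{lem:complete}
Let $\cA$ be a small abelian category in which $\Ext^i=0$ for $i>d$. Then the induced t-structure on $\Ind D^b(\cA)$ is complete.
\end{lemma}
\begin{proof}
Let $A\in\cA$. If $G$ lies in degrees $\leq a$, it is a filtered colimit of bounded complexes in these degrees. Hence $\Ext^i(A,G)=0$ for $i>a+d$. If $G$ lies in degrees $\geq a$, then $\Ext^i(A,G)=0$ for $i<a$. When all $H^iG$ vanish, these bounds show that $\tau^{\leq0}G$ and $\tau^{>0}G$ receive no nonzero maps from shifts of objects of $\cA$. So $G=0$.

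Next, if $H^iG\neq0$, then $\Ext^i(A,G)\neq0$ for some $A\in\cA$. Indeed, some bounded complex maps to $G$ nontrivially on $H^i$, and we can take its object of $i$-cocycles as $A$.

For a convergent tower and $m\gg0$, the object $Y=\fib(\lim_l L_l\to L_m)$ is a sequential limit of objects in degrees $\leq-k$. The Milnor sequence gives $\Ext^i(A,Y)=0$ for $i>d+1-k$. Thus $Y$ lies in degrees $\leq d+1-k$.
\end{proof}

Put $D(X)=\Ind D^b_c(X)$, and let $|\cdot|\colon D(X)\to\Sh(X)$ be the colimit functor. Since $D^b_c(X)=D^b\Perv(X)$ by \cite{Bei}, the lemma applies to $D(X)$ with $d=2\dim X$. Since mixed Hodge structures have cohomological dimension one~\cite{BeiH}, it applies to $\MHM(X)$ with $d=2\dim X+1$.

\begin{lemma}\label{lem:support}
Let $G\in D(X)$. Then $|G|\in\Sh_\Lambda(X)$ if and only if each $H^kG$ is a union of objects of $\Perv_\Lambda(X)$. In this case $|H^kG|=H^k|G|$.
\end{lemma}
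\begin{proof}
Choose a Whitney stratification $\cS$ with connected strata whose conormal variety $\Lambda'$ contains $\Lambda$. Let $D_\cS\subset D(X)$ be the ind-completion of the $\cS$-constructible complexes. By (S2), the functor $D_\cS\to\Sh_{\Lambda'}(X)$ is t-exact. On all of $D(X)$, the functor $|\cdot|$ is t-exact for the standard t-structures. The standard and perverse t-structures differ by at most $\dim X$. So a cohomology object for either one depends only on a bounded truncation for the other.

Suppose $|G|\in\Sh_\Lambda(X)$. We claim that the bounded standard truncations of $G$ lie in $D_\cS$. Let $j\colon Y\to X$ be a stratum, and let $A$ be a standard cohomology object of $j^*G$. Filtering $G$ by the objects $j_!j^*G$, it suffices to show that $A$ is a filtered colimit of local systems of finite rank.

The sheaf $|A|$ is locally constant. Constructible sheaves form a noetherian category, so $A$ is the filtered union of its constructible subobjects $A_\alpha$. Each $A_\alpha$ is locally constant on a dense Zariski open set $U\subset Y$. As $\pi_1(U)\to\pi_1(Y)$ is onto, $A_\alpha|_U$ extends to a local subsystem $B_\alpha\subset|A|$ of finite rank. The image of $A_\alpha$ in the local system $|A|/B_\alpha$ has nowhere dense support, so $A_\alpha\subset B_\alpha$. Conversely, the sheaves $B_\alpha\cap A_\beta$ are constructible, being intersections inside $B_\alpha+B_\beta$. They exhaust $B_\alpha$, so $B_\alpha\subset A_\beta$ for some $\beta$. Thus $A=\colim_\alpha B_\alpha$, which proves the claim.

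It follows that $H^kG\in D_\cS$ and $|H^kG|=H^k|G|$. The object $H^kG$ is the union of its subobjects of finite length. These embed in $H^k|G|$, so they lie in $\Perv_\Lambda(X)$ by (S1) and (S2).

Conversely, suppose each $H^kG$ is such a union. Then $|\cdot|$ sends the bounded perverse truncations of $G$ into $\Sh_\Lambda(X)$. So the standard cohomology sheaves of $|G|$ are locally constant along $\cS$, that is, $|G|\in\Sh_{\Lambda'}(X)$. The first part, applied to $\Lambda'$, gives $H^k|G|=|H^kG|\in\Sh_\Lambda(X)$. Hence $|G|\in\Sh_\Lambda(X)$.
\end{proof}

Mixed Hodge modules have finite length, and their forgetful functor to perverse sheaves is exact and faithful. The two preceding lemmas therefore give the following.

\begin{corollary}\label{cor:support}
An object $G\in\MHM(X)$ lies in $\MHM_\Lambda(X)$ if and only if each $H^kG$ is a union of mixed Hodge modules with microsupport in $\Lambda$. The category $\MHM_\Lambda(X)$ has a complete t-structure, and $\fF$ is t-exact and conservative on it.
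\end{corollary}

\subsection{A replacement for saturation}
In \cite[\S2.4]{KS}, an object $E$ is called saturated if the sum of the complexes $\Hom(E,G(i))$ over all Tate twists computes $\Hom(\fF E,\fF G)$. We allow twists by all Hodge structures. Define $\HHom(E,G)\in\sH$ by
\[
\Hom_\sH(V,\HHom(E,G))=\Hom(V\otimes E,G).
\]
Evaluation gives a map, compatible with composition,
\[
c_{E,G}\colon\fF\HHom(E,G)\longrightarrow\Hom(\fF E,\fF G).
\]
For $E,G\in\MHM^c(X)$, the object $\HHom(E,G)$ is the direct image to a point of the internal Hom. In that case $c_{E,G}$ is an isomorphism.

\begin{lemma}\label{lem:sat}
The map $c_{E,G}$ is an isomorphism for $E\in\MHM^c(X)$ and $G\in\MHM_\Lambda(X)$.
\end{lemma}
\begin{proof}
Enlarge $\Lambda$ so that it contains the microsupport of $E$. By (S3), both sides commute with filtered colimits in $G$. Corollary~\ref{cor:support} gives the assertion for $G$ in the heart, and hence for bounded $G$. Both sides have finite cohomological amplitude in $G$, so the general case follows.
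\end{proof}

\section{Hodge wrapping}\label{sec:wrapping}

\subsection{General machinery}
We work in a setting which also covers plumbings.

\begin{definition}\label{def:model}
Let $\cD$ be a presentable stable $\bQ$-linear category with a complete t-structure. A \emph{Hodge model} of $\cD$ consists of a presentable stable category $\cM$ tensored over $\sH$ with a complete t-structure, a functor $\fF\colon\cM\to\cD$, and a full stable subcategory $\cM^c\subset\cM$, subject to the following conditions.
\begin{enumerate}
\item $\fF$ is t-exact, conservative and $\sH$-linear, and it preserves colimits.
\item $\cM^c$ is closed under truncations and under tensor products with finite-dimensional mixed Hodge structures.
\item For $E\in\cM^c$, the object $\fF E$ is compact and $c_{E,G}$ is an isomorphism for all $G\in\cM$. If also $G\in\cM^c$, then $H^*\HHom(E,G)$ is finite-dimensional.
\end{enumerate}
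\end{definition}

By \S\ref{sec:modules}, each $\MHM_{\Lambda'}(X)$ is a Hodge model of $\Sh_{\Lambda'}(X)$, with $\cM^c=\MHM^c(X)\cap\MHM_{\Lambda'}(X)$.

Fix a Hodge model and a full stable subcategory $\cD_1\subset\cD$ closed under limits, colimits and truncations. Suppose there is a t-exact equivalence $\cD_1\simeq\Mod(R)$, where $R$ is a dga without cohomology in positive degrees. Let $w\colon\cD\to\cD_1$ be the left adjoint of the inclusion. Put $\cM_1=\fF^{-1}\cD_1$ and $\cM_1^c=\cM_1\cap\cM^c$. Since $\fF$ preserves limits of convergent towers, $\cM_1$ is closed under them.

\begin{lemma}\label{lem:limitsat}
Let $L$ be the limit of a convergent tower $(L_m)$ in $\cM_1^c$, and suppose $\fF L$ is a perfect $R$-module. Then $c_{L,G}$ is an isomorphism for every $G\in\cM_1$.
\end{lemma}
\begin{proof}
If $Y$ lies in degrees $\leq-k$ and $G$ in degrees $\geq a$, then $\HHom(Y,G)$ and $\Hom(\fF Y,\fF G)$ lie in degrees $\geq a+k$. Apply this to $Y=\fib(L\to L_m)$. For $G$ bounded below, it shows that in any given degree $c_{L,G}$ agrees with the isomorphism $c_{L_m,G}$ for $m\gg0$.

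For general $G$ we have $\HHom(L,G)=\lim_m\HHom(L,\tau^{\geq-m}G)$. This tower is convergent, by the case just proved and because $\Hom(\fF L,-)$ has finite amplitude on $\cD_1$. So $\fF$ preserves its limit, and the lemma follows.
\end{proof}

For the rest of this subsection we assume:
\begin{itemize}
\item[(F)] $H^0R$ is finite-dimensional, and there is $S\in\cM^c_1$ in the heart such that $\fF S$ is semisimple and contains every simple $H^0R$-module.
\end{itemize}
The semisimple algebra $A=H^0\HHom(S,S)$ carries a mixed Hodge structure, and evaluation is a morphism $A\otimes S\to S$. Let $V$ be a finite-dimensional mixed Hodge structure with an $A$-module structure such that $A\otimes V\to V$ is a morphism. Taking the difference of the two actions of $A$, define
\[
T(V)=\ker\bigl(V^\vee\otimes S\longrightarrow(A\otimes V)^\vee\otimes S\bigr)\in\cM_1^c.
\]
If the $A$-module $V$ is $\Ext^0(N,\fF S)$ for a finite-dimensional $H^0R$-module $N$, then the natural map induces
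\begin{equation}\label{eq:top}
\Top N\xrightarrow{\ \sim\ }\fF T(V).
\end{equation}
Indeed, both sides depend only on $\Top N$ and are additive, and the assertion is clear for $N=\fF S$.

\begin{lemma}\label{lem:step}
Let $K\in\cM^c$, and let $N$ be a perfect $R$-module in degrees $\leq-j$. Suppose a morphism $\fF K\to N$ induces a bijection $\Ext^j(N,\fF S)\to\Ext^j(\fF K,\fF S)$. Then the composite
\[
t\colon\fF K\longrightarrow N\longrightarrow(\Top H^{-j}N)[j]
\]
lifts to a morphism $K\to T[j]$, with $T\in\cM_1^c$ in the heart.
\end{lemma}
\begin{proof}
The module $H^{-j}N$ is finitely generated, hence finite-dimensional. Put $V=H^j\HHom(K,S)$. By assumption its underlying $A$-module is $\Ext^0(H^{-j}N,\fF S)$. So $T=T(V)$ lifts $\Top H^{-j}N$ by \eqref{eq:top}.

The inclusion $T\subset V^\vee\otimes S$ splits after applying $\fF$. It therefore induces an injective morphism of mixed Hodge structures
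\[
H^j\HHom(K,T)\longrightarrow V^\vee\otimes V.
\]
This morphism sends $t$ to $\mathrm{id}_V$. Hence $t$ defines a morphism $\bQ(0)\to H^j\HHom(K,T)$. A bounded complex of mixed Hodge structures is the sum of its shifted cohomologies. So this morphism lifts to $\bQ(0)\to\HHom(K,T)[j]$, as required.
\end{proof}

\begin{proposition}\label{prop:lift}
Assume \textup{(F)}.
\begin{enumerate}
\item For $E\in\cM^c$, the unit $\fF E\to w\fF E$ lifts to a morphism $u\colon E\to L$ with $L\in\cM_1$. The lift is unique up to isomorphism. For every $G\in\cM_1$, the maps $c_{L,G}$ and $u^*\colon\HHom(L,G)\to\HHom(E,G)$ are isomorphisms.
\item Let $P$ be a direct summand of the $R$-module $R$. If $\Ext^0(P,\fF S)$ has a mixed Hodge structure compatible with the action of $A$, then $P$ lifts to $\cM_1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Starting from a perfect $R$-module $N_0$, define
\begin{equation}\label{eq:peel}
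N_{m+1}=\fib\bigl(N_m\to(\Top H^{-j_m}N_m)[j_m]\bigr),
\end{equation}
where $-j_m$ is the highest degree in which $N_m$ has cohomology. We stop if $N_m=0$. Each $N_m$ is perfect, because $\fF S$ is compact. Each step replaces the highest cohomology by its radical and leaves the other cohomology unchanged. The radical of $H^0R$ is nilpotent, so either the process stops or $j_m\to\infty$. If it stops, we continue the towers below by identities.

1. Put $K_0=E$ and $N_0=w\fF E$. Suppose $K_m\in\cM^c$ satisfies $w\fF K_m=N_m$. By adjunction, Lemma~\ref{lem:step} applies to the unit $\fF K_m\to N_m$. It gives $K_m\to T_m[j_m]$. The fiber $K_{m+1}$ of this morphism satisfies $w\fF K_{m+1}=N_{m+1}$.

Set $L_m=\Cone(K_m\to E)$. Then $L_0=0$ and $\fib(L_{m+1}\to L_m)=T_m[j_m]$. So the $L_m$ form a convergent tower in $\cM_1^c$ under $E$. Let $u\colon E\to L$ be the map to its limit. The fiber of $w\fF E\to\fF L_m$ is $N_m$, which lies in degrees $\leq-j_m$. Hence $w\fF E\to\fF L$ is an isomorphism.

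By Lemma~\ref{lem:limitsat}, $c_{L,G}$ is an isomorphism. So is $c_{E,G}$, and thus $\fF(u^*)$ is the adjunction isomorphism for $w$. Since $\fF$ is conservative on $\sH$, the map $u^*$ is an isomorphism. Any other lift of the unit therefore factors through $u$. The factoring morphism becomes invertible under $\fF$, so it is invertible.

2. By \eqref{eq:top}, $\Top H^0P$ has a lift $L_0\in\cM_1^c$. Put $N_0=\fib(P\to\fF L_0)$. Suppose we have $L_m\in\cM_1^c$ and a triangle $N_m\to P\to\fF L_m$. The map $\Ext^j(P,\fF S)\to\Ext^j(N_m,\fF S)$ is zero for all $j\geq0$. For $j>0$ its source vanishes, and for $j=0$ the module $H^0N_m$ maps into $\rad H^0P$. The long exact sequence now shows that Lemma~\ref{lem:step} applies to $\fF L_m[-1]\to N_m$.

Let $L_{m+1}$ be the cone of the resulting morphism $L_m[-1]\to T_m[j_m]$. Then $\fF L_{m+1}$ is the pushout of $P\leftarrow N_m\to\fF T_m[j_m]$. This gives a triangle $N_{m+1}\to P\to\fF L_{m+1}$ compatible with the previous one. The tower $(L_m)$ converges, and its limit lifts $P$ as in the first part.
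\end{proof}

\subsection{The existence criterion}
On a cotangent bundle, the second half of (F) follows from the first. We prove this in the appendix.

\begin{proposition}\label{prop:simple}
If $H^0R_\Lambda$ is finite-dimensional, then a positive multiple of each simple object of $\Perv_\Lambda(X)$ underlies a pure Hodge module.
\end{proposition}

For the zero section this is elementary. If $q$ is the finite universal covering of $X$, then $S=q_*\bQ[\dim X]$ satisfies (F).

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Assume 1. By Proposition~\ref{prop:simple}, condition (F) holds for $\cD_1=\Sh_\Lambda(X)$ and $\cM=\MHM_{\Lambda'}(X)$, for any $\Lambda'\supset\Lambda$. Given $E\in\MHM^c(X)$, choose $\Lambda'$ containing its microsupport. Proposition~\ref{prop:lift}(1) gives $w^HE$ and the last assertion of the theorem. The subcategory $\MHM_\Lambda(X)$ is closed under colimits, and $w$ and $\fF$ preserve them. So $w^H$ extends to $\MHM(X)$ with $w\fF\cong\fF w^H$. This proves 2.

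Saito's vanishing cycle functor puts a mixed Hodge structure on $\Ext^0(P_i,\fF S)=m_i(\fF S)$. Applying this functor to $A\otimes S\to S$ shows that the structure is compatible with $A$. Proposition~\ref{prop:lift}(2) gives 3.

Let $E$ be constructible. By Lemma~\ref{lem:finite}, the objects $\tau^{\geq-m}wE$ are constructible. Let $G$ be the limit of this convergent tower in $D(X)$. Lemmas~\ref{lem:complete} and~\ref{lem:support} give $|G|\cong wE$. This proves 4.

Conversely, the objects $w\bQ_x$, $x\in X$, are compact generators of $\Sh_\Lambda(X)$. Indeed, a nonzero object has a nonzero costalk on a stratum which is open in its support. So each of 2, 3 and 4 provides a set of compact generators of the form $|G|$ with $G\in D(X)$. By Lemmas~\ref{lem:support} and~\ref{lem:finite}, these generators have finite-dimensional cohomology in every degree. The same then holds for all compact objects, and in particular for $R_\Lambda$.
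\end{proof}

\begin{remark}
The proof of the equivalence of 1 and 4 works equally with complex coefficients. For projective $X$ and the zero section, $wE$ is the colimit of the images of $E$ under the geodesic flow~\cite{Kuo}. So the conjecture of \cite[\S5.2]{KS}, that this colimit is also a colimit of complex constructible sheaves, holds for a projective manifold exactly when its fundamental group is finite. It fails for every curve of positive genus.
\end{remark}

\section{Hodge structure on loops}\label{sec:loops}
In this section $\Lambda$ is the zero section, $n=\dim X$ and $\Omega=\Omega_xX$. Taking the stalk at $x$ identifies $\Sh_\Lambda(X)$ with modules over $C_*(\Omega)$, which acts by parallel transport. The corepresenting object thus has endomorphism algebra $C_*(\Omega)$. This is the standard identification in Theorem~\ref{thm:B}. In particular $H^0R_\Lambda=\bQ[\pi_1(X)]$, and Theorem~\ref{thm:B}(1) follows from Theorem~\ref{thm:A}. From now on $X$ is simply connected.

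\subsection{Hain's Hodge structure}
Consider the cosimplicial variety $Z^\bullet$ with $Z^p=X^p\times X$. Write its coordinates as $(t_1,\dots,t_{p+1})$, and put $t_0=x$. For $0\leq i\leq p+1$, the $i$-th coface $Z^p\to Z^{p+1}$ repeats $t_i$. The codegeneracies omit one of $t_1,\dots,t_p$. The last coordinate makes $Z^\bullet$ a cosimplicial variety over $X$. Its fiber over $x$ is denoted by $X^\bullet$.

Let $PX\to X$ be the fibration of paths starting at $x$. Evaluation
\begin{equation}\label{eq:ev}
\Delta^p\times PX\to Z^p,\qquad(s_1\leq\dots\leq s_p,\gamma)\mapsto(\gamma(s_1),\dots,\gamma(s_p),\gamma(1))
\end{equation}
is a map of cosimplicial fibrations over $X$. On the fiber over $x$ it induces the Eilenberg--Moore isomorphism
\[
\theta\colon H^*\bigl(\colim_{\Delta^{\mathrm{op}}}C^*(X^\bullet)\bigr)\xrightarrow{\ \sim\ }H^*(\Omega).
\]

Choose a smooth compactification $\overline X$ with simple normal crossing boundary. Let $\cE(X^p)$ be the complex of $C^\infty$ logarithmic forms on $\overline X^p$, with its usual filtrations $W$ and $F$. The cosimplicial maps extend to these compactifications. Filter the total complex $\mathrm{Tot}=\bigoplus_p\cE(X^p)[p]$ by
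\begin{equation}\label{eq:filt}
F^r=\bigoplus_pF^r\cE(X^p)[p],\qquad W_m=\bigoplus_pW_{m-p}\cE(X^p)[p].
\end{equation}
As usual, $W_{m+k}H^k$ is the image of $H^k(W_m)$.

Hain's filtrations are given by the same formulas on the bar complex $\bigoplus_p\cE(X)^{\otimes p}[p]$. They are transported to $H^*(\Omega,\bC)$ by iterated integrals~\cite{Hain}. The exterior product maps the bar complex to $\mathrm{Tot}$. By the K\"unneth formula, this map is a filtered quasi-isomorphism for each of $W$ and $F$. Its composite with $\theta$ is the iterated integral. Therefore $\theta$ identifies the filtrations \eqref{eq:filt} on $H^*(\mathrm{Tot})$ with Hain's. We also recall from \cite{Hain} that $H^*(\Omega)$ is a Hopf algebra in mixed Hodge structures. In particular, reversal of loops $\iota$ acts by an automorphism.

Now form the analogous object in Saito's theory:
\[
K=\colim_{\Delta^{\mathrm{op}}}R\Gamma(X^\bullet,\bQ)\in\sH.
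\]
Restriction to the points $(x,\dots,x)$ gives a morphism $\varepsilon\colon K\to\bQ(0)$.

\begin{lemma}\label{lem:hain}
The map $\theta\colon H^kK\to H^k(\Omega)$ is an isomorphism of mixed Hodge structures.
\end{lemma}
\begin{proof}
For $k=0$ both sides are $\bQ(0)$, so let $k>0$. We pass through relative cohomology, as in \cite[\S3]{DG}. For $N\geq1$ and $\sigma\subset[N]=\{0,\dots,N\}$, put
\[
Y_\sigma=\{t\in X^N\mid t_i=t_{i+1}\text{ for all }i\in[N]\setminus\sigma\},\qquad t_0=t_{N+1}=x.
\]
Let $Y$ be the union of the $Y_\sigma$ with $\sigma\neq[N]$. For nonempty $\sigma$, the cosimplicial map attached to $\sigma\subset[N]$ identifies $X^{|\sigma|-1}$ with $Y_\sigma$. The variety $Y_\emptyset$ is a point.

Let $K_N$ be the colimit of the objects $R\Gamma(Y_\sigma,\bQ)$ over nonempty $\sigma$. By \cite[Lemma 1.2.4.17]{Lur}, it is the $N$-skeleton of $K$. Since $H^kK$ is finite-dimensional, $H^kK_N\to H^kK$ is onto for large $N$. By Mayer--Vietoris for closed subvarieties, the total fiber of the full cube is $R\Gamma(X^N,Y)$. Hence $\fib(K_N\to\bQ)=R\Gamma(X^N,Y)[N]$. We obtain a surjective morphism of mixed Hodge structures
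\[
\beta\colon H^{N+k}(X^N,Y)\cong H^kK_N\longrightarrow H^kK.
\]

The structure on the source is Saito's, and it coincides with Deligne's. For absolute cohomology this is proved in \cite{Sai2}. The relative case follows because, in both theories, $H^*(X^N,Y)$ is the kernel of the restriction from $H^*(X^N\cup_YX^N)$ to the cohomology of one copy of $X^N$.

All $Y_\sigma$ are smooth. So Deligne's filtrations~\cite{Del} on $H^{N+k}(X^N,Y)$ are those on the $k$-th cohomology of
\[
\bigoplus_{\emptyset\neq\sigma\subset[N]}\cE(Y_\sigma)[\,|\sigma|-1\,],
\]
filtered by \eqref{eq:filt} with $p=|\sigma|-1$. The complexification of $\beta$ is induced by the map from this complex to $\mathrm{Tot}$ which adds the components with equal $|\sigma|$. This map preserves both filtrations. Hence $\theta\beta$ is a morphism to Hain's mixed Hodge structure. As $\beta$ is surjective and strict, $\theta$ is a morphism as well. Being bijective, it is an isomorphism.
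\end{proof}

\subsection{Comparison with the Hodge wrapping}
\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
A shift or twist of $L$ does not change $\HHom(L,L)$. We may thus take $L=w^H(\bQ_x(-n)[-2n])$. Let $i$ be the inclusion of $x$. For $G\in\MHM_\Lambda(X)$ we have
\[
\HHom(L,G)\cong i^!G(n)[2n]\cong i^*G.
\]
The second map is the purity isomorphism for smooth Hodge modules. It extends to all such $G$ by Corollary~\ref{cor:support} and finite amplitude. By the last assertion of Theorem~\ref{thm:A}, composition gives a morphism of mixed Hodge structures
\begin{equation}\label{eq:act}
H^l(i^*G)\otimes H^{-k}\HHom(L,L)\longrightarrow H^{l-k}(i^*G)
\end{equation}
whose underlying map is the action of $H_k(\Omega)$ by parallel transport.

Let $\pi^p\colon Z^p\to X$ be the projections, and put $\cO=\colim_{\Delta^{\mathrm{op}}}\pi^\bullet_*\bQ$. Each term is constant, so $\cO\in\MHM_\Lambda(X)$ and $i^*\cO=K$. Combining \eqref{eq:act} with $\varepsilon$, we get a pairing of mixed Hodge structures
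\begin{equation}\label{eq:pair}
H^kK\otimes H^{-k}\HHom(L,L)\longrightarrow\bQ(0),\qquad c\otimes a\longmapsto\varepsilon(c\cdot a).
\end{equation}

It remains to compute this pairing topologically. The maps \eqref{eq:ev} give a morphism of local systems of complexes from $\fF\cO$ to the fiberwise cochains of $PX\to X$. On the stalk at $x$ it induces $\theta$. So $\theta$ commutes with parallel transport. On the homology of the fiber $\Omega$, parallel transport is right multiplication, and on its cohomology it is the contragredient action. Moreover $\varepsilon$ is $\theta$ followed by evaluation at the constant loop. Thus, up to a sign depending only on $k$,
\[
\varepsilon(c\cdot a)=\langle\theta(c),\iota_*a\rangle.
\]
By Lemma~\ref{lem:hain}, the map $\iota^*\theta\colon H^kK\to H^k(\Omega)$ is an isomorphism of mixed Hodge structures. Hence \eqref{eq:pair} says that the Kronecker pairing between Hain's $H^k(\Omega)$ and $H^{-k}\HHom(L,L)$ is a morphism of mixed Hodge structures. It is perfect, which proves the theorem.
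\end{proof}

\subsection{Saturated models}
The formulation in \cite[\S6.2]{KS} starts with a saturated, not necessarily full, subcategory $\mathrm M^c\subset\MHM^c(X)$. It uses a saturated object $\widetilde L$ of $\mathrm M=\Ind(\mathrm M^c)\cap\MHM_\Lambda(X)$, with a morphism $\bQ_x\to\widetilde L$ lifting the unit of the wrapping.

\begin{corollary}\label{cor:sat}
Whenever such data exist, $\Ext^{-k}_{\mathrm M}(\widetilde L,\widetilde L(i))$ is dual to the part of weight $-2i$ of Hain's $H^k(\Omega)$. Moreover, $H^k(\Omega)$ is then a direct sum of Tate structures.
\end{corollary}
\begin{proof}
By the uniqueness in Proposition~\ref{prop:lift}, the image of $\widetilde L$ in $\MHM(X)$ is $w^H\bQ_x$. By Theorem~\ref{thm:B}, the group $\Ext^{-k}_{\mathrm M}(\widetilde L,\widetilde L(i))$ maps into the sum of the copies of $\bQ(-i)$ in $H_k(\Omega)$. For different $i$ these subspaces are independent. By saturation, the direct sum of the maps is an isomorphism onto $H_k(\Omega)$. Both assertions follow.
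\end{proof}

This is the form in which the conjecture is verified for $\bP^n$ in \cite[\S6.3]{KS}. The second assertion shows that saturation by Tate twists alone cannot cover all varieties. For a projective K3 surface, $H^1(\Omega)\cong H^2(X)$ is not of Tate type, so no such data exist.

\begin{remark}
A graded form of the statement holds for every simply connected $X$. Deligne's splitting $I^{p,q}$ is compatible with tensor products. Applied to $H^*\HHom$, it gives a bigrading of the complexified Ext groups of the underlying sheaves which is compatible with composition. By Theorem~\ref{thm:B}, the $(-p,-q)$-part of $\Ext^{-k}(\fF L,\fF L)_\bC$ is dual to $I^{p,q}H^k(\Omega)$. Compare the graded sheaves of Ho and Li~\cite{HL}.
\end{remark}

\section{Hodge microsheaves on tree plumbings of $T^*\bP^1$}\label{sec:plumbing}

\subsection{The glued categories}
The core $C$ of $X_\Gamma$ has a sphere $\bP^1_v$ for each vertex and a node for each edge. Following \cite{BK} and \cite[\S4.4, \S4.5]{KS}, the category $\msh_C$ is a finite limit. An object consists of sheaves $G_v$ on the spheres, locally constant away from the nodes. At each node, the specialization on one branch is identified with the Fourier transform of the specialization on the other. Allowing one more singular point $m_v$ on each sphere gives a larger category $\msh_{C'}$.

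The categories $\mu\MHM_C\subset\mu\MHM_{C'}$ are the same limits of categories of Hodge modules, with the Fourier transform of \cite[\S3.3]{KS}. Two comments relate this to our setting.
\begin{itemize}
\item The monodromic category at a node is the ind-completion of the bounded derived category of monodromic Hodge modules \cite[\S2.5]{KS}. By Lemma~\ref{lem:complete} and Corollary~\ref{cor:support}, it equals $\MHM_{\Lambda_0}(\mathbb A^1)$, where $\Lambda_0$ is the union of the zero section and $T^*_0\mathbb A^1$.
\item In \cite{KS} the Fourier transform includes a formal half-Tate twist. On a tree these twists can be removed by twisting the vertex categories. We therefore glue without them and adjoin half twists afterwards. This does not affect which microsheaves lift.
\end{itemize}

The gluing functors are t-exact and $\sH$-linear. They preserve colimits and bounded complexes of finite-length Hodge modules, and they commute with $\fF$. So truncations, colimits and limits of convergent towers are computed componentwise. Also $\HHom$ is the finite limit of the local objects $\HHom$. By \S\ref{sec:modules}, $\cM=\mu\MHM_{C'}$ is thus a Hodge model of $\cD=\msh_{C'}$. Here $\cM^c$ consists of the objects with all components in $\MHM^c$.

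Take $\cD_1=\msh_C$. On this category the functors $G\mapsto(G_v)_{m_v}[-1]$ are t-exact. They are jointly conservative, since the Fourier transform of a nonzero skyscraper has nonzero generic stalk. They are corepresented by the compact objects $P_v=w(\bQ_{m_v}[-1])$, which correspond to the cocores. Hence $\msh_C\simeq\Mod(R)$ with $R=\End(\bigoplus_vP_v)$.

The algebra $H^0R$ is the multiplicative preprojective algebra of $\Gamma$ with parameter $1$ \cite{BK,EL2,KL}. For Dynkin $\Gamma$, its complexification is isomorphic to the ordinary preprojective algebra~\cite{CB}. In that case $H^0R$ is therefore finite-dimensional, with semisimple quotient $\bk=\prod_v\bQ$.

\subsection{Dynkin trees and Koszul duality}
\begin{proof}[Proof of Theorem~\ref{thm:C} for Dynkin $\Gamma$]
\emph{Step 1: lifts.} Let $S_v\in\cM^c$ consist of $\bQ[1]$ on $\bP^1_v$ and the matching Tate skyscrapers at the nodes of the adjacent spheres. The objects $\fF S_v$ are the simple $H^0R$-modules. So $S=\bigoplus_v S_v$ satisfies (F). By Proposition~\ref{prop:lift}, the Hodge wrapping $L_v$ of $\bQ_{m_v}(-1)[-1]$ exists and lifts $P_v$. It satisfies $\HHom(L_v,S_v)=\bQ(0)$, and $\HHom(L_v,S_u)=0$ for $u\neq v$.

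\emph{Step 2: purity of the core.} Specialization at a node preserves the Hom complexes between skyscrapers there, and between such a skyscraper and the constant sheaf. Hence $\HHom(S_u,S_v)$ vanishes unless $u$ and $v$ are equal or adjacent. In those cases it can be computed on either sphere.

We get $\HHom(S_v,S_v)=R\Gamma(\bP^1,\bQ)$. For adjacent $u,v$, the complex $\HHom(S_u,S_v)$ is one-dimensional and lies in degree $1$. The product of the two classes attached to an edge is restriction to a point followed by the Gysin map. It generates $H^2(\bP^1)=\bQ(-1)$, so the weights of the two classes add up to $2$.

Twisting both $S_v$ and $L_v$ by $(n_v/2)$ changes the weight of the class from $u$ to $v$ by $n_u-n_v$. On a tree we can choose the $n_v$ so that all these weights are $1$. Then $H^i\HHom(S,S)$ is pure of weight $i$. After rescaling generators along the tree, the cohomology algebra is the zigzag algebra $A_\Gamma$. A weight-graded dga with such pure cohomology is formal \cite[\S2]{CH}. So $\Gr^W\HHom(S,S)\simeq A_\Gamma$.

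\emph{Step 3: weights of the cocores.} Put $L=\bigoplus_v L_v$ and $B=\Gr^W\HHom(L,L)$. The fiber functors $\Gr^W$ and $\fF$ on mixed Hodge structures are isomorphic as tensor functors over $\bQ$ \cite[\S4]{CH}. Thus $B$ is $R$ with an additional grading. The $B$-module $\Gr^W\HHom(L,S)$ is $\bk$, in weight $0$.

The proof of Lemma~\ref{lem:finite} shows that each $H^{-j}B$ is finite-dimensional. So $\bk$ has a graded resolution with finitely many generators in each degree. Its graded endomorphism complex therefore computes its ungraded one. Consequently the natural map
\[
\Gr^W\HHom(S,S)\longrightarrow\End_B(\bk)
\]
is a quasi-isomorphism, and $\Ext^i_B(\bk,\bk)$ has weight $i$.

The quotient $\rad H^0B/\rad^2H^0B$ is dual to $\Ext_B^1(\bk,\bk)$. So $\rad H^0B$ has weights $\leq-1$. We claim that $H^{-j}B$ has weights $\leq-j-1$ for $j\geq1$. Since $\Ext_B^j(B,\bk)=0$, there is an injection
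\[
\Ext^0_B(H^{-j}B,\bk)=\Ext^j_B(\tau^{\leq-j}B,\bk)\hookrightarrow\Ext_B^{j+1}(\tau^{>-j}B,\bk).
\]
By induction, $\tau^{>-j}B$ is an iterated extension of simple modules in degree $-i$ and weight $\leq-i$, with $0\leq i<j$. So the target has weights $\geq(j+1-i)+i=j+1$. Hence $\Top H^{-j}B$ has weights $\leq-j-1$, and the claim follows.

\emph{Step 4: duality.} By Step 3, a minimal $A_\infty$-model of $B$ is $\bk$ in weight $0$, vanishes in positive weights, and is finite-dimensional in each weight. The same holds for its bar construction, whose graded dual is $\End_B(\bk)\simeq A_\Gamma$. The cobar construction recovers $B$ from its bar construction, and it preserves quasi-isomorphisms of such coalgebras. So $B$ is quasi-isomorphic to the cobar construction of $A_\Gamma^\vee$.

This cobar construction is a free path algebra. For each edge it has two opposite arrows $g_{uv},g_{vu}$ of degree $0$ and weight $-1$. For each vertex it has a loop $h_v$ of degree $-1$ and weight $-2$. The differential is $dh_v=\sum_u\pm g_{vu}g_{uv}$. On a tree the signs can be prescribed by rescaling. We obtain $\cG_\Gamma$ with its Adams grading, and the Koszul duality has been proved along the way.
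\end{proof}

\subsection{Non-Dynkin trees}
\begin{proof}[Proof of Theorem~\ref{thm:C} for non-Dynkin $\Gamma$]
Let $\pi_v$ be the fundamental group of $\bP^1_v$ minus its nodes, based at $m_v$. Suppose $P_v$ lifts. By Lemma~\ref{lem:support}, the fiber of $H^0P_v$ at $m_v$ is a union of finite-dimensional representations of $\pi_v$. This fiber is $H^0\End(P_v)$. So the annihilator $J\subset\bQ[\pi_v]$ of the identity has finite codimension. For any perverse microsheaf $G$, each vector in its fiber at $m_v$ is the image of the identity under a morphism $H^0P_v\to G$. Hence $J$ annihilates that fiber. We conclude:
\begin{itemize}
\item[$(*)$] The monodromy on $\bP^1_v$ of all perverse microsheaves factors through a single finite-dimensional quotient of $\bQ[\pi_v]$.
\end{itemize}

The tree $\Gamma$ contains a subtree of type $\widetilde D_n$ or $\widetilde E_n$. We contradict $(*)$ at a branch vertex $v$ of this subtree. Our microsheaves will have rank zero outside the subtree, and trivial monodromy around the nodes leading out of it.

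Consider a local system $(V,T)$ on a punctured disk. The Fourier transform of its intermediate extension has generic fiber $(T-1)V$ and monodromy $T^{-1}$. So these two local systems can be joined at a node. In particular, if $(T-1)^d=0$, we can continue $(V,T)$ along a leg of $d-1$ spheres by the spaces $(T-1)^jV$, and end there. If $T-1$ is invertible, we can continue $(V,T)$ unchanged along a chain of any length.

\emph{Type $\widetilde D_n$, $n\geq5$.} For an integer $z\geq2$, put
\[
T_1=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
T_2=\begin{pmatrix}1&0\\z+z^{-1}-2&1\end{pmatrix},\qquad T_3=(T_1T_2)^{-1}.
\]
Then $T_3$ has eigenvalues $z$ and $z^{-1}$, and is conjugate to its inverse. Use this local system at both branch vertices. Continue $T_1$ and $T_2$ to the leaves, and continue $T_3$ along the connecting chain. As $z$ varies, a fixed element of $\pi_v$ takes infinitely many eigenvalues. This contradicts $(*)$.

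\emph{Types $\widetilde D_4$, $\widetilde E_6$, $\widetilde E_7$, $\widetilde E_8$.} These are stars with legs of lengths $d_i-1$, where $\sum_i(1-1/d_i)=2$. Let $Q_0$ be the free product of the algebras $\bQ[x_i]/(x_i^{d_i})$. Let $Q$ be its quotient by the single relation $\prod_i(1+x_i)=1$. With $T_i=1+x_i$, the algebra $Q$ is a quotient of $\bQ[\pi_v]$, and its regular representation extends to a perverse microsheaf. So $(*)$ implies that $q=\dim Q$ is finite.

We finish with a count of Golod--Shafarevich type. The augmentation ideal of $Q_0$ is $\bigoplus_iQ_0x_i\cong\bigoplus_iQ_0/Q_0x_i^{d_i-1}$. Imposing one relation gives an exact sequence of left $Q$-modules
\[
Q\longrightarrow\bigoplus_iQ/Qx_i^{d_i-1}\longrightarrow Q\longrightarrow\bQ\longrightarrow0.
\]
Since $x_i^{d_i}=0$, the Jordan form gives $\dim Qx_i^{d_i-1}\leq q/d_i$. Hence
\[
2q-1\geq\sum_i(1-1/d_i)\,q=2q,
\]
a contradiction.
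\end{proof}

\section{Appendix: Proof of Proposition~\ref{prop:simple}}

\subsection{Results on harmonic bundles}
Let $U$ be a smooth connected quasi-projective variety. We use the following theorems of Mochizuki \cite{Moc,Moc2}; for twistor $\cD$-modules see also \cite{Sab}.
\begin{itemize}
\item[(M1)] Passing to the underlying flat bundle is a bijection from isomorphism classes of tame purely imaginary harmonic bundles $(E,\bar\partial,\vartheta,h)$ on $U$ to those of semisimple complex local systems. If the eigenvalues of the local monodromies at infinity have absolute value one, then the residues of $\vartheta$ are nilpotent.
\item[(M2)] If $U$ is locally closed in a smooth complete variety $\overline X$, such a harmonic bundle extends to a pure twistor $\cD$-module on $\overline X$. In particular, there is a holonomic $\mathcal R$-module $\cN$, flat over the twistor parameter $\lambda$, with the following properties. For $|\lambda|=1$, its fiber $\cN_\lambda$ is a holonomic $\cD$-module extending the flat bundle of $(E,\bar\partial,\lambda^{-1}\vartheta,h)$. The fiber $\cN_1$ is the minimal extension.
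\end{itemize}

\begin{lemma}\label{lem:cc}
In \textup{(M2)}, the characteristic cycle of $\cN_\lambda$ is independent of $\lambda$ for $|\lambda|=1$.
\end{lemma}
\begin{proof}
Choose a good filtration locally. By holonomicity, $\operatorname{gr}\cN$ is supported in $\Sigma\times\bC_\lambda$ for a conic Lagrangian $\Sigma$. Let $a_i$ be its multiplicity along $\Sigma_i\times\bC_\lambda$, for each component $\Sigma_i$. These multiplicities do not depend on the filtration.

By flatness, $\cN_{\lambda_0}$ is the cone of $\lambda-\lambda_0$ on $\cN$. By the spectral sequence of this filtered complex, its characteristic cycle is the cycle of dimension $\dim X$ of the cokernel of $\lambda-\lambda_0$ on $\operatorname{gr}\cN$, minus that of the kernel. This difference is $\sum_ia_i[\Sigma_i]$.
\end{proof}

\subsection{Simple objects are of Hodge origin}
\begin{proof}[Proof of Proposition~\ref{prop:simple}]
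Complex perverse sheaves with microsupport in $\Lambda$ are the finite-dimensional modules over $H^0R_\Lambda\otimes\bC$. So $(X,\Lambda)$ has the following property:
\begin{itemize}
\item[$(\dagger)$] There are only finitely many simple complex perverse sheaves with microsupport in $\Lambda$.
\end{itemize}
Let $\mathrm{IC}(U,V)$ be one of them. Here $U\subset X$ is smooth, connected, affine and locally closed, and $V$ is an irreducible local system on $U$.

\emph{Step 1: $V$ is quasi-unipotent at infinity.} We use Brieskorn's argument~\cite{Bri}; compare also \cite{BW}. Choose a normal crossing compactification of $U$. Let $\alpha$ be an eigenvalue of a residue of a logarithmic extension of the connection corresponding to $V$.

Automorphisms of the coefficient field $\bC$ preserve microsupports. By $(\dagger)$, the monodromy eigenvalue $e^{-2\pi i\alpha}$ has a finite orbit under them, so it is algebraic.

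On the other hand, $\sigma\in\operatorname{Aut}(\bC)$ acts by base change on varieties and on regular holonomic algebraic $\cD$-modules. This preserves simplicity and takes characteristic varieties to their conjugates. By the Riemann--Hilbert correspondence, $(X^\sigma,\Lambda^\sigma)$ also satisfies $(\dagger)$. The conjugate connection has the residue eigenvalue $\sigma(\alpha)$. So $e^{-2\pi i\sigma(\alpha)}$ is algebraic for every $\sigma$. Hence the orbit of $\alpha$ is countable, and $\alpha$ is algebraic. By the Gelfond--Schneider theorem, $\alpha$ is rational.

\emph{Step 2: $V$ underlies a polarized complex variation of Hodge structure.} Let $(E,\bar\partial,\vartheta,h)$ be its harmonic bundle. By Step 1 and (M1), the residues of $\vartheta$ are nilpotent. So $(E,\bar\partial,t\vartheta,h)$ is tame and purely imaginary for $|t|=1$. Let $V_t$ be its local system, which is semisimple.

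The simple summands of $\mathrm{IC}(U,V_t)$ are subquotients of the de Rham complex of $\cN_{1/t}|_X$. By Lemma~\ref{lem:cc}, they have microsupport in $\Lambda$. By $(\dagger)$, the local systems $V_t$ fall into finitely many isomorphism classes. Hence $V_t\cong V_s$ for some $t,s$ such that $c=t/s$ is not a root of unity.

By (M1), there is a unitary holomorphic automorphism $f$ of $E$ with $f\vartheta f^{-1}=c\,\vartheta$. It is parallel for the Chern connection. So it has constant eigenvalues and mutually orthogonal holomorphic eigenbundles $E_\mu$. The field $\vartheta$ maps $E_\mu$ to $E_{c\mu}\otimes\Omega^1_U$. As $c$ has infinite order, this is the decomposition of a polarized complex variation of Hodge structure, exactly as in \cite[Lemma 4.1]{Sim}.

\emph{Step 3: rational structures.} We follow the proof of \cite[Theorem 5]{Sim}. Let $\mathrm{IC}(U,V_\bQ)$ be simple in $\Perv_\Lambda(X)$, and let $V$ be a simple summand of $V_\bQ\otimes\bC$. Steps 1 and 2 apply to all Galois conjugates $V^\sigma$. In particular, each has a flat nondegenerate hermitian form. So
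\[
\overline{\sigma(\operatorname{tr}g)}=\sigma(\operatorname{tr}g^{-1})\qquad\text{for all }\sigma\text{ and all }g\in\pi_1(U).
\]
The trace field of $V$ is therefore totally real or CM. A central simple algebra over a number field splits over a cyclotomic extension. Hence $V$ has a model $V_K$ over a CM field $K$. By the trace identity, $V_K$ is isomorphic to its conjugate dual. By Schur's lemma and Hilbert's Theorem 90, it carries a flat nondegenerate hermitian form $b$.

For each embedding $\sigma\colon K\to\bC$, the form $b^\sigma$ is a nonzero real multiple of the polarization of $V^\sigma$. Choose one $\sigma$ from each conjugate pair. Number the Hodge bundles of $V^\sigma$ as $V^{p,-p}$, in such a way that $(-1)^pb^\sigma$ is positive on $V^{p,-p}$. Put the conjugate decomposition on $V^{\bar\sigma}$. Then $V_K$, regarded as a rational local system, is a variation of Hodge structure of weight $0$ polarized by $\operatorname{tr}_{K/\bQ}b$.

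This rational local system is a direct sum of copies of $V_\bQ$, and it is quasi-unipotent at infinity by Step 1. By \cite[Theorem 3.21]{Sai}, its intersection complex underlies a pure Hodge module.
\end{proof}

\end{document}
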